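\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\mult}{mult}
\begin{document}

\title[Reflective corrections of hyperbolic Kac--Moody algebras]
{Reflective automorphic corrections of the 142 symmetrizable
hyperbolic Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an automorphic correction for each of the 142 symmetrizable
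hyperbolic Kac--Moody algebras of rank at least $3$. Every correction is a
holomorphic reflective Borcherds product. The multiplicities of all its roots
are given by Fourier coefficients of one elliptic modular form with an explicit
polar part.

For 137 of the algebras our correction has only simple zeros. This cannot be
achieved for all of them: for one algebra of rank $9$ we prove that every
reflective correction has a multiple zero.
\end{abstract}

\maketitle

\section{Introduction}

Gritsenko and Nikulin proved in \cite[Theorem 3.1]{GN1} that the Siegel modular
forms $\Delta_{35}(z)$, $\Delta_{35}(z)/\Delta_5(2z)$ and $\Delta_5(2z)$ are
automorphic corrections of three Kac--Moody algebras of rank $3$. They also
expressed the root multiplicities of the corrected algebras through Jacobi
forms. Their Cartan matrices $A_{1,0}$, $A_{1,I}$, $A_{1,II}$ are
\emph{hyperbolic} in the sense of \cite{K}: they are of indefinite type, and
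every proper connected subdiagram is finite or affine. There are exactly 142
symmetrizable hyperbolic matrices of rank $n\ge3$ (see \cite{C}). The purpose of
this paper is to extend the theorem to all of them.

Let $A$ be such a matrix. Its simple roots $\alpha_i$ form a basis of a rational
quadratic space $V$ of signature $(n-1,1)$. Put $Q(x)=(x,x)/2$ and
$\alpha^\vee=\alpha/Q(\alpha)$. We write $W$ for the Weyl group, $\Delta$ for the
set of real roots, and $R$, $R^\vee$, $P=(R^\vee)^*$ for the root, coroot and
weight lattices. The chamber $\cM=\{y\mid (y,\alpha_i)\le0\}$ lies in the closure
of one half $V^+$ of the cone $Q<0$. The Weyl vector $\rho$ is defined by
$(\rho,\alpha_i^\vee)=-1$. The tube $\Omega=V\otimes\R+iV^+$ is the domain of
type IV of the space
\[
\widetilde V=\Q e\oplus\Q f\oplus V,\qquad Q(be+af+\mu)=Q(\mu)-ab,
\]
by the map $z\mapsto Q(z)e+f+z$. A vector $\lambda\in\widetilde V$ with
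$Q(\lambda)>0$ defines a reflection $s_\lambda$ and a rational quadratic divisor
$\cH_\lambda=\lambda^\perp\cap\Omega$. Thus $\cH_{\mu+be}$ is the hyperplane
$(\mu,z)=b$. Automorphic forms may have rational weight and a multiplier system
of finite order.

Put $X^\mu=\exp(-2\pi i(\mu,z))$. An \emph{automorphic correction} of
$\mathfrak g(A)$ is a holomorphic automorphic form on $\Omega$ with an expansion
\begin{equation}\label{sum}
\Phi=\sum_{w\in W}\det(w)\Bigl(X^{w\rho}-\sum_{0\ne a\in P\cap\cM}
m(a)X^{w(\rho+a)}\Bigr),\qquad m(a)\in\Z .
\end{equation}
For symmetric $A$ this is \cite[(3.3)]{GN1}. Such a form is the denominator
function of a generalized Kac--Moody superalgebra containing $\mathfrak g(A)$.
The root multiplicities of this superalgebra are the exponents in
\begin{equation}\label{prod}
\Phi=X^\rho\prod_{\alpha>0}(1-X^\alpha)^{\mult\alpha}.
\end{equation}
We call $\Phi$ \emph{reflective} if its divisor is a sum of divisors
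$\cH_\lambda$ and $\Phi$ is automorphic for an arithmetic group containing all
the corresponding $s_\lambda$. This implies reflectivity in the weaker sense of
\cite[Part I]{GN2}. None of these notions changes when $Q$ is rescaled.

Our main result, Theorem \ref{main}, is that \emph{each of the $142$ algebras has
a reflective automorphic correction}, with an exact formula for all
multiplicities. The zeros of our forms are simple except for five algebras.
Theorem \ref{sharp} shows that exceptions are unavoidable.

Many individual cases were known. Further algebras of rank $3$ are corrected in
\cite{GN2} (see the comparison in \cite{A}). The algebra $E_{10}$ is treated in
\cite{B1}, \cite{KL}. The paper \cite{GN3} contains all the simply laced
overextended algebras and several others. Recently Cho \cite{Ch2} tested by
computer one prescribed polar part for each of the 44 matrices of rank $3$. He
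found that it gives a Borcherds product for 40 of them and is obstructed for
four. One obstructed compact case is studied in \cite{Ch1}. Our theorem includes
these four matrices, and its proof uses no computer.

The expansion \eqref{sum} prescribes only those zeros of $\Phi$ which pass
through the cusp $e$. So we are free to choose the lattice in $\widetilde V$,
and we can cancel an obstruction by reflective divisors which miss this cusp.
In Sect.~1 we reduce the problem to finding a suitable polar part. Sect.~2
contains the tools for this, and Sect.~3 the list. The use of small spaces of
cusp forms and of the valence formula in this subject is not new; see \cite{B4},
\cite{BEF}, \cite{Sch}. The theta series in Cases 9 and 10 are the inputs of
quasi pull-backs, as in \cite{B1}, \cite{GN3}. The identity at a
one-dimensional cusp used in Sect.~4 is of the kind found in \cite{BF}, \cite{W}.

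\section{Borcherds products with reflective polar parts and their infinite
product expansions}

Let $T\subset\widetilde V$ be an even lattice with $T\cap e^\perp=\Z e\oplus M$,
where $M\subset V$. The main example is
\[
T_N(M)=\Z e\oplus\Z Nf\oplus M\cong U(N)\oplus M .
\]
Let $\D=\D(T)=T^*/T$, and let $[\gamma]$ be the basis of $\mathbb C[\D]$. By a
\emph{cusp form} we mean a cusp form $g=\sum g_\gamma[\gamma]$ of weight
$\kappa=1+n/2$ for the Weil representation of $\D$. The exponents of
$g_\gamma=g_{-\gamma}$ lie in $Q(\gamma)+\Z$. By
$F=\sum c(\gamma,m)q^m[\gamma]$ we denote a weakly holomorphic form of weight
$1-n/2$ for the dual representation. We put $c(\lambda)=c(\lambda+T,-Q(\lambda))$
for $\lambda\in T^*$, and $c(\lambda)=0$ otherwise. We use three known facts.

\smallskip
(F1) \cite[Theorem 3.1]{B3}, \cite[Theorem 1.17]{Br}. Let
$\cP=\sum_{m>0}c(\gamma,-m)q^{-m}[\gamma]$ be a finite sum with
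$m\equiv Q(\gamma)$, symmetric under $\gamma\mapsto-\gamma$. Let $\la\cP,g\ra$ be
the constant term of $\sum\cP_\gamma g_\gamma$. Then $\cP$ is the polar part of
some $F$ if and only if $\la\cP,g\ra=0$ for all cusp forms $g$. In this case we
call $\cP$ \emph{unobstructed}. The form $F$ is unique, since its weight is
negative. If $\cP$ is integral, $F$ has rational coefficients with bounded
denominators \cite{M}.

(F2) \cite[Theorem 13.3]{B2}. Let the coefficients of $\cP$ be non-negative
integers. Then there is a holomorphic automorphic form $\Phi$ of weight
$c(0,0)/2$ for the stabilizer of $F$ in $O^+(T)$, with divisor
$\sum_{\pm\lambda}c(\lambda)\cH_\lambda$. In each Weyl chamber of $F$, near the
cusp $e$,
\begin{equation}\label{bp}
\Phi=X^{\varrho}\prod_{\mu>0}\ \prod_{b\in\Q/\Z}
\bigl(1-\exp(2\pi ib)X^\mu\bigr)^{c(\mu+be)}
\end{equation}
for some vector $\varrho$. (Apply the cited theorem to a multiple of $F$ and
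extract a root on the simply connected domain $\Omega$.)

(F3) \cite{Kn}, \cite{R}, \cite{PR}. The group $\mathrm{Spin}(\widetilde V)$ is
isotropic over $\Q$ and has real rank $2$. Each of its arithmetic subgroups is a
congruence subgroup.

\begin{definition}
A polar part $\cP$ is \emph{admissible} for $A$ if the following hold.

(i) $\cP$ is a sum of terms $q^{-1/d}[\gamma]$ with $d\in\mathbb N$ and
$d\gamma=0$. For such a term, let $\lambda\in\gamma$ and $Q(\lambda)=1/d$. Then
$s_\lambda x=x-d(x,\lambda)\lambda$ preserves $T$, and its action on $\D$ depends
only on $(\gamma,d)$. We require that these reflections preserve $\cP$.

(ii) The part of $\sum_{\pm\lambda}c(\lambda)\cH_\lambda$ with $\lambda\perp e$
is the sum of the hyperplanes $(\alpha,z)=k$, for $\pm\alpha\in\Delta$ and
$k\in\Z$, each taken once.

(iii) $T^*\cap e^\perp\subset\frac1N\Z e\oplus M^*$ for some
$N\in\{1,2,3,4,6\}$. The involution $\iota$ which negates $e,f$ and fixes $V$
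preserves $T$ and $\cP$.
\end{definition}

\begin{theorem}\label{crit}
If $\cP$ is admissible and unobstructed, then $\Phi$ is a reflective automorphic
correction of $\mathfrak g(A)$. Its multiplicities are
\begin{equation}\label{mult}
\mult\alpha=\sum_{j\mid l\mid N}\text{\rm M\"ob}(l/j)\,
c\Bigl(\frac\alpha j+\frac el\Bigr),
\end{equation}
where {\rm M\"ob} is the M\"obius function.
\end{theorem}

\begin{proof}
Since $F$ is unique, it is invariant under $\iota$ and under the reflections in
(i). Hence $\Phi$ is reflective, and $c(\mu+be)=c(\mu-be)$. As
$(\Z/N)^\times=\{\pm1\}$, the number $c(\mu+be)$ depends only on $\mu$ and the
denominator of $b$. M\"obius inversion turns \eqref{bp} into $\Phi=X^\varrho u$,
where $u=\prod(1-X^\alpha)^{\mult\alpha}$ with the exponents \eqref{mult}. So $u$
has rational coefficients, and some power of $u$ has integral ones. By (ii) we
may take $\cM$ as the Weyl chamber, and the factors with $Q(\alpha)>0$ are the
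$1-X^\alpha$ with $\alpha$ a positive real root.

The reflection $s_{\alpha+ke}$ acts on $\Omega$ as an affine map with automorphy
factor $1$. It changes the sign of $\Phi$, because $\Phi$ has a simple zero on
its mirror. Thus $\Phi$ is anti-invariant under $W$ and periodic under $R^\vee$.
Take $y$ in the interior of the $i$-th wall of $\cM$. The terms $X^\nu$ of $\Phi$
with maximal $(\nu,y)$ add up to $X^\varrho(1-X^{\alpha_i})$. This sum is
anti-invariant under $s_{\alpha_i}$, so $s_{\alpha_i}\varrho=\varrho+\alpha_i$.
Hence $\varrho=\rho$.

By the Koecher principle the exponents of $\Phi$ lie in $P\cap\overline{V^+}$, so
each is $W$-equivalent to a point of $\cM$. By anti-invariance this point is
interior, that is, it equals $\rho+a$ with $a\in P\cap\cM$. We obtain
\eqref{sum} with rational $m(a)$.

It remains to prove that $u$ is integral. Let $t\ge2$ be an integer. A power of
$G_t(z)=\Phi(z)/\Phi(tz)$ is invariant under an arithmetic group. So $G_t$ is
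invariant under a subgroup of finite index, and by (F3) under a congruence
subgroup. Take $y\in R^\vee$ in the interior of $\cM$. The curve $z=\tau y$ is
the domain of $\Q e+\Q f+\Q y$, whose spin group is $SL_2$. Therefore
$G_t(\tau y)$ is a modular function of some level $m$ with rational Fourier
coefficients. Such a function lies in the fraction field of
$\mathcal O=\Z[\zeta_m][[q^{1/m}]]$ (see \cite[Proposition 6.9]{Sh}). So does
$u(\tau y)/u(t\tau y)$, and a power of this quotient lies in $\mathcal O$. The
ring $\mathcal O$ is integrally closed, so the quotient lies in $\Z[[q]]$.
Letting $t\to\infty$ gives $u(\tau y)\in\Z[[q]]$.

Finally, the exponents of $u$ are lattice points of the cone $\sum\R_+\alpha_i$.
Given one of them, $\nu$, we can therefore choose $y$ with
$(\nu',y)\ne(\nu,y)$ for all other exponents $\nu'$. So every coefficient of $u$
is an integer.
\end{proof}

\begin{remark}
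By (F3) and \cite[Theorem 5]{H} the weight of $\Phi$ lies in $\frac12\Z$. We do
not use this.
\end{remark}

We need two kinds of polar parts on $T_N(M)$, where $N\in\{1,2,3,4,6\}$.

A \emph{layer} is a set $C=-C\subset M^*$ of vectors with $Q=1/d_C$ and
$d_CC\subset M$, which contains every vector with the same norm and the same
residue modulo $M$ as one of its members. Suppose that $\Delta$ is a disjoint
union of sets $k_CC$, where the $C$ are $W$-invariant layers and
$k_C\mid\gcd(N,d_C)$. The \emph{standard polar part} is
\[
\cP=\sum_C\ \sum_{\gamma\in C\bmod M}\ \sum_{b\bmod k_C}
q^{-1/d_C}[\gamma+be/k_C].
\]
It satisfies (ii) and (iii). Each of its terms is represented by a vector
$\mu+be/k_C$ with $\mu\in C$. The reflections in these vectors permute them,
since they permute the affine roots $\alpha+be$. So $\cP$ is admissible.

For $d\mid12$ let $\cS_d=q^{-1/d}\sum[\gamma]$, the sum over all $\gamma\in\D$ of
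order $d$ with $Q(\gamma)\equiv1/d$. We use it with $N$ odd when $4\mid d$. Let
$C_d$ be the set of $\mu\in M^*$ of order $d$ modulo $M$ with $Q(\mu)=1/d$. The
vectors $\lambda\perp e$ counted by $\cS_d$ are the $\mu+be/\gcd(N,d)$ with
$\mu\in C_d$, $b\in\Z$. Moreover $\cS_d$ is $O(\D)$-invariant. So a sum of
distinct $\cS_d$ is admissible if $\Delta$ is the disjoint union of the
corresponding sets $\gcd(N,d)\,C_d$.

Both kinds give simple zeros when all $d$ divide $12$. Indeed, a multiple zero
needs two terms $(\gamma,4d)$ and $(2\gamma,d)$. For a standard polar part this
contradicts (ii). For a sum of distinct $\cS_d$ it contradicts the condition on
orders.

\section{Cusp forms and real roots}

We use three standard properties of a cusp form $g$. Let $\ell$ be the level of
$\D$, and $\D_{(p)}$ its $p$-part.

\smallskip
(P1) If $H\subset\D$ is isotropic, the sums of the $g_\gamma$ over the cosets in
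$H^\perp/H$ form a cusp form for $H^\perp/H$. So an unobstructed polar part for
$H^\perp/H$ pulls back to an unobstructed polar part for $\D$.

(P2) Let $\D'$ be a sum of some of the $\D_{(p)}$. Then
$\sum_{\gamma\in\D'}g_\gamma$ is a non-zero multiple of $g_0|\sigma$. Here
$\sigma$ is congruent to
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ at these primes and
to $1$ at the others.

(P3) Let $h\ne0$ be a linear combination of the $g_\gamma$. By the valence
formula, the mean of the $q$-orders of $h|\sigma$ over
$\sigma\in SL_2(\Z/\ell)$ is at most $\kappa/12$.

\begin{lemma}\label{cusp}
{\rm(a)} If $\ell\kappa<12$, then $g=0$. If $\ell\kappa=12$ and
$Q(\delta)\not\equiv1/\ell$, then $g_\delta=0$ and
$\sum_\gamma\exp(2\pi i(\gamma,\delta))g_\gamma=0$.

{\rm(b)} If $\ell\mid6$ and $\kappa=3$, or $\ell\mid4$ and $\kappa\le4$, then
$g_0=0$.

{\rm(c)} Let $\ell\mid12$, $\kappa=5/2$ and $\Sigma=\sum_\gamma g_\gamma$. If
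$1/12\notin Q(\D)$, then $g_0=0$. If $2|\D|$ is a square, then $\Sigma(12\tau)$
is a multiple of
\[
\xi=\frac{\eta(\tau)^2\eta(4\tau)^2\eta(6\tau)^3}{\eta(2\tau)^2}
=q-2q^2+q^3-2q^4+2q^5+4q^8-3q^9+4q^{10}-4q^{11}-2q^{12}+\cdots
\]
\end{lemma}

\begin{proof}
(a) All orders in (P3) are at least $1/\ell$. The last sum is a multiple of a
transform of $g_\delta$.

(b) There are no scalar cusp forms of these weights on $\Gamma_1(6)$ and
$\Gamma_1(4)$.

(c) The form $g_0$ lies in $S_{5/2}(\Gamma_0(12),(\frac{2|\D|}{\cdot}))$. Its
Fricke transform $\Sigma(12\tau)$ has character $(\frac{6|\D|}{\cdot})$, which
is $(\frac{12}{\cdot})$ or trivial. The form $\xi$ has the first character, and
$\eta(2\tau)^3\eta(3\tau)^2\eta(12\tau)^2\eta(6\tau)^{-2}=q+\cdots$ has the
second. Both vanish only at the six cusps, to the orders
$1,1,1,1,\frac34,\frac14$. So each divides every cusp form with its character,
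and spans that space. In particular, $\Sigma$ is zero unless it contains
$q^{1/12}$.
\end{proof}

If $g_0=0$, then (P2) gives $\la\cS_d,g\ra=0$ for $d\mid6$, provided that for
even $d$ all $\gamma\in\D_{(2)}$ with $Q(\gamma)\equiv\frac12$ have order $2$.
This proviso holds wherever we draw this conclusion.

Now let $\D=\D'\oplus\D''$. If $\D'=\{0,v,s,s'\}$ is the discriminant form of a
lattice $D_r$, with vector class $v$, put
\[
(u_1,u_2,u_3)=([0]+[v],\ [0]-[v],\ [s]+[s']).
\]
This covers $\D(2A_1)$ and all cyclic forms of order $4$. If $\D'=\Z/8$, put
\[
u_1=[0]-[4],\qquad u_{2,3}=[1]+[7]\pm([3]+[5]).
\]
For $w\in\mathbb C[\D'']$ let $h_{j,w}$ be the linear combination of the
$g_\gamma$ with coefficient vector $u_j\otimes w$.

\begin{lemma}\label{triple}
Suppose that every $h_{j,w}$ has order at least $\delta_j$. If
$\delta_1+\delta_2+\delta_3>\kappa/4$, then all $h_{j,w}$ vanish. If equality
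holds, each non-zero $h_{j,w}$ has order exactly $\delta_j$.
\end{lemma}

\begin{proof}
The Weil representation of $\D'$ permutes the three lines $\mathbb Cu_j$
transitively, as one checks on the two generators. So the transforms of
$h_{j,w}$ are of the form $h_{j',w'}$, with each $j'$ occurring equally often.
Apply (P3).
\end{proof}

We turn to real roots. Moody's theorem \cite[Proposition 5.10]{K} says that, for
a symmetrizable hyperbolic matrix,
\begin{equation}\label{moody}
\Delta=\{\alpha\in R\mid Q(\alpha)>0,\ \alpha^\vee\in R^\vee\}.
\end{equation}
Normalize the simple roots $\mu_i$ so that $Q(\mu_i)=1/d_i$ with
$d_i\in\mathbb N$. Let $M$ be an even lattice with
\begin{equation}\label{between}
R^\vee\subset M\subset R\subset M^*,\qquad d_iM\subset R^\vee ,
\end{equation}
for example $M=R^\vee$. By \eqref{moody}, the real roots of a given norm form a
layer. So does any symmetric subset of them defined by residues modulo $M$. If
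$M=R^\vee$ and the elements of $M^*/M$ of order $d$ with $Q\equiv1/d$ all lie in
$R/M$, then $C_d$ is the set of real roots with $Q=1/d$.

We derive new matrices from a given one in three ways. Let $J$ be a set of nodes
such that $W_J$ is finite and no simple edge joins $J$ to its complement. Then
$W=W'\rtimes W_J$, where $W'$ is the reflection group with chamber $W_J\cM$ and
simple roots $w\mu_l$, for $w\in W_J$, $l\notin J$ (see \cite{BD}).
\begin{itemize}
\item To \emph{omit} $J$ is to pass to $W'$. This removes the orbits $W\mu_j$,
$j\in J$, from $\Delta$.
\item For $I\subset J$ we may pass to $W'W_I$. Its simple roots are the $\mu_i$,
$i\in I$, and those $w\mu_l$ which have non-positive product with all of them.
Its real roots form a union of $W'$-orbits. Each $W'$-orbit meets the finite set
$W_J\{\pm\mu_1,\dots,\pm\mu_n\}$.
\item We may multiply each orbit of roots by a positive integer, its
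\emph{multiplier}, provided that the Cartan numbers remain integral.
\end{itemize}

\section{Automorphic correction of the hyperbolic Kac--Moody algebras}

We use Coxeter's symbols for diagrams, and $(p,q,r)$ for the triangle with angles
$\pi/p,\pi/q,\pi/r$. In Cases 1--7 we start from a linear diagram and list its
nodes and the numbers $d_i$ in order. A root conjugate to the node $a$ has
\emph{type} $a$. Unless stated otherwise, $M=R^\vee$ for the starting matrix and
$T=T_N(M)$.

\subsection*{Case 1. $[3,\infty]$, 13 matrices}
The nodes are $a_1,a_2,c$ and $d=(4,4,4)$. The lattice
$M=\la4a_1,4a_2,2c\ra\cong U(4)\oplus A_1$ satisfies \eqref{between}. For
$J=\{a_1,a_2\}$ the group $W'$ acts trivially on $M^*/M$. The vectors
\[
a_1,\quad a_2,\quad a_1+a_2,\quad c,\quad c+2a_2,\quad c+2a_1+2a_2
\]
have distinct residues up to sign. So their $W'$-orbits, taken with both signs,
are layers. The subsets $I\subset J$ give the triangles $(2,3,\infty)$,
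$(2,\infty,\infty)$, $(\infty,\infty,\infty)$. Omitting $c$ gives $(3,3,\infty)$.
Multipliers in $\{1,2,4\}$ give $3+6+3+1$ matrices. We take the standard polar
parts with $N=4$. There are no cusp forms, by Lemma \ref{cusp}(a).

\subsection*{Case 2. $[4,\infty]$, 9 matrices}
Let $M^*=\Z^3$ with basis $\ep_0,\ep_1,\ep_2$ and $Q=(x_1^2+x_2^2-x_0^2)/4$, so
that $M=2\Z^3$. The nodes are $a=\ep_1-\ep_2$, $b=\ep_2$, $c=\ep_0-\ep_1-\ep_2$,
and $d=(2,4,4)$. Condition \eqref{between} holds, and the three types have
different residues. Take $k_b=2$, $k_a\in\{1,2\}$, and either $k_c\in\{1,2,4\}$
or $c$ omitted. This gives six matrices $(2,4,\infty)$ and two matrices
$(4,4,\infty)$. The standard polar parts with $N=4$ are unobstructed by Lemma
\ref{cusp}(a).

The triangle $(4,4,\infty)$ has simple roots $a$, $b$, $b'=b+2c$. Its third
matrix has multipliers $1,1,2$. Its Weyl group preserves $x_0\bmod4$. So the
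orbits of $a,b,b'$ are layers for
$M_1=\{x\in M\mid x_0\in4\Z\}\cong2A_1\oplus\la-8\ra$. We take the standard polar
part on $T_2(M_1)$.

Write $\D=\D(2A_1)\oplus\D(U(2))\oplus\Z/8$, with last coordinate $t$. By (P1)
and Lemma \ref{cusp}(a), $g_{(\delta,2)}+g_{(\delta,6)}=0$. These two indices are
opposite, so both components vanish. Hence Lemma \ref{triple} applies to
$\D'=\D(2A_1)$ with $\delta_1=\delta_2=7/16$, and all $h_{j,w}$ vanish. The polar
part is symmetric in the two copies of $A_1$, so it is a combination of vectors
$u_j\otimes w$. It is therefore unobstructed.

\subsection*{Case 3. $[6,\infty]$, 11 matrices}
The nodes are $a,b,c$, and $N=1$ or $3$. Passing to $N=3$ multiplies the type $a$
by $3$. Omitting $a$ gives $(3,\infty,\infty)$, and omitting $c$ gives
$(6,6,\infty)$. In each subcase the $3$-part of $M^*/M$ is $\D(U(3))$. It has only
two elements with $Q\equiv1/3$, and they lie in $R/M$.

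\smallskip
(a) $d=(3,1,1)$ and $M\cong U(3)\oplus A_1$. We take $\cS_1+\cS_3$ with $N=1,3$,
and $\cS_1$ with $N=1$. Here $1/12\notin Q(\D)$, so $g_0=0$ and all the sums in
(P2) vanish.

\smallskip
(b) $d=(3,1,4)$ and $M\cong A_2\oplus\la-24\ra$. Here $\D_{(2)}=\Z/8$ with
$Q(t)=-3t^2/16$, and $c$ has residue $\pm2$. We take $\cS_1+\cS_3+\cS_4$ and
$\cS_1+\cS_3$ with $N=1,3$, and $\cS_1+\cS_4$ with $N=1$. By (P1) and (a),
$g_0+g_4=g_2+g_6=0$. So $\cS_4$ is unobstructed. Lemma \ref{triple} holds with
equality for $(\delta_j)=(\frac13,\frac7{48},\frac7{48})$. Since $g_0-g_4$ has
order at least $1$, it vanishes. Thus $g_0=0$.

\smallskip
(c) $d=(12,4,1)$ and $M\cong U(12)\oplus A_1$. The form $\D_{(2)}$ consists of the
triples $(x,y,l)\in(\Z/4)^2\times\Z/2$, with $Q=(l^2-xy)/4$. Its twelve elements
of order $4$ with $Q\equiv\pm\frac14$ are the elements of order $4$ of $R/M$. So
$C_{12},C_4,C_1$ are the three types, and $C_3$ is empty. The class
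$\omega=(2,2,1)$ contains no vector of $M^*$ with $Q=1/4$, because $l^2-12xy=1$
has no solution in odd integers. It is $O(\D)$-invariant, being the only element
of order $2$ with $Q\equiv\frac14$ which is orthogonal to no isotropic element of
order $4$. Hence the three polar parts
\begin{equation}\label{three}
\begin{gathered}
\cS_1+\cS_4+\cS_{12}+\cS_3,\qquad \cS_1+\cS_4+2\cS_3\qquad(N=1),\\
\cS_1+\cS_4+\cS_{12}+2q^{-1/4}[\omega]\qquad(N=3)
\end{gathered}
\end{equation}
are admissible.

To compute their pairings, let $G_\gamma$, for $\gamma\in\D_{(2)}$, stand either
for $g_\gamma$ or for $\sum_{\delta\in\D_{(3)}}g_{\gamma+\delta}$. Let
$H\subset\D_{(2)}$ be isotropic of order $4$. By (P1) and (a), the sums of $G$
over $H$ and over $H^\perp\setminus H$ vanish. The three cyclic $H$ partition the
nine non-zero isotropic elements, so $\sum_{Q\equiv0}G_\gamma=-2G_0$.

Among the elements with $Q\equiv\frac14$, let $G'$ be the sum of $G$ over the six
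of order $4$, and $G''$ the sum over the three of order $2$ other than $\omega$.
The cyclic $H$ give $G'+2G''=0$, and $H=2\D_{(2)}$ gives $G''+G_\omega=0$. Thus
$\sum_{Q\equiv1/4}G_\gamma=G'=2G_\omega$.

Similarly, $N+1$ maximal isotropic subgroups partition the non-zero isotropic
elements of $\D_{(3)}$. By (P1) and Lemma \ref{cusp}(a), the sum of
$g_{\gamma+\delta}$ over all isotropic $\delta\in\D_{(3)}$ is $-Ng_\gamma$.

Now write $\Sigma(12\tau)=t\xi$ and read off the coefficients of
$q^{12},q^3,q^4,q$. We get
\[
\la\cS_1,g\ra=\la\cS_4,g\ra=-\frac tN,\quad
\la q^{-1/4}[\omega],g\ra=-\frac t{2N},\quad
\la\cS_3,g\ra=\la\cS_{12},g\ra=t .
\]
So the polar parts \eqref{three} are unobstructed.

\subsection*{Case 4. $[4,6]$, 11 matrices}
The nodes are $a,b,c$. In each subcase $R$ has index $2$ in $M^*$ and consists of
the vectors with $6Q\in\Z$. So the three types are sets $C_d$. Omitting $c$ gives
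$(3,4,4)$.

\smallskip
(a) $d=(1,2,6)$ and $M\cong2A_1\oplus\la-6\ra$. We take $\cS_1+\cS_2+\cS_6$ and
$\cS_1+\cS_2$ with $N=1$. Here $1/12\notin Q(\D)$, so $g_0=0$.

\smallskip
(b) $d=(6,3,1)$ and $M\cong A_2\oplus\la-12\ra$, with $N=1$ or $3$. Here
$\D_{(2)}=\Z/4$ with $Q(t)=5t^2/8$. Lemma \ref{triple} holds with equality for
$(\delta_j)=(\frac16,\frac16,\frac7{24})$. Hence
\begin{equation}\label{van}
g_\gamma=0\quad\text{for }\gamma\in\D_{(3)},\ Q(\gamma)\in\{0,\tfrac13\},
\end{equation}
since the exponent $1/6$ does not lie in $Q(\gamma)+\frac12\Z$. In particular
$g_0=0$. We take $\cS_6+\cS_3+\cS_1$ with $N=1,3$, and $\cS_6+\cS_3$ with $N=1$.

Omitting $a$ gives $(2,6,6)$, with simple roots $b$, $b'=b+2a$, $c$. Its Weyl
group preserves each of the distinct pairs of residues $\pm b$, $\pm b'$. So the
three orbits are layers. The multipliers $(k_b,k_{b'})=(1,1),(3,3),(1,3)$ give
three matrices. Omitting $b'$, with $k_b=1,3$, gives two matrices $(3,6,6)$. The
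standard polar parts with $N=3$ are unobstructed by \eqref{van}.

\smallskip
(c) $d=(3,6,2)$ and $M\cong A_2(2)\oplus\la-6\ra$, with $N=1$. This is the lattice
of \cite{Ch1}. The form $\D$ is anisotropic and has a unique element $\omega$
with $Q\equiv1/4$. This class contains no vector of $M^*$ with $Q=1/4$, since
$8m-3l^2\ne1$. So
\[
\cS_2+\cS_3+\cS_6+4q^{-1/4}[\omega]
\]
is admissible. Each of its four terms runs over all elements of $\D$ with the
given value of $Q$. If $\Sigma(12\tau)=t\xi$, its pairing with $g$ is therefore
$t(0-2-2+4)=0$.

\subsection*{Case 5. $[3,4,4]$, 19 matrices}
Let $M^*=\Z^4$, $M=2\Z^4$ and $Q=(x_1^2+x_2^2+x_3^2-x_0^2)/4$. The nodes are
\[
a_1=\ep_1-\ep_2,\quad a_2=\ep_2-\ep_3,\quad b=\ep_3,\quad
c=\ep_0-\ep_1-\ep_2-\ep_3,
\]
and $d=(2,2,4,2)$. Condition \eqref{between} holds. We take $N=2$ and multipliers
in $\{1,2\}$. Here $\ell\kappa=12$, so by Lemma \ref{cusp}(a) only the roots of
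type $b$ can be obstructed. Their residues are $\ep_i$ and $\ep_i+c$, for
$i=1,2,3$.

For $J=\{a_1,a_2\}$ the $W'$-orbits, taken with both signs, are the layers with
residues $\{\ep_i+\ep_j\}$, $\{\ep_i,\ep_i+c\}$ and $\{c\}$. We obtain $[3,4,4]$,
$[4,4,4]$ and the star $[4^{1,1,1}]$, with four matrices each. Omitting an end of
the star gives the square $[4^{[4]}]$, with two matrices. The sum
$g_\gamma+g_{\gamma+c}$ is a combination of the sums in Lemma \ref{cusp}(a) with
$\delta\perp c$. For these $Q(\delta)\in\frac12\Z$, so they vanish. Hence the
standard polar parts are unobstructed.

Omitting $c$ gives $[3,4^{1,1}]$. The type $b$ splits into two layers $b^\pm$,
according to the parity of $x_0$. We take $k_a=1$. The multipliers
$(k_+,k_-)=(1,1),(2,2),(1,2)$ give three matrices. Omitting $b^-$ gives the cycle
$[(3,3,4,4)]$, with two matrices.

In these five standard polar parts we replace each term $q^{-1/4}[\gamma]$ of a
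layer with multiplier $1$ by $q^{-1/4}([\gamma]+[\gamma+f])$. The result is
admissible: the new terms have no vectors orthogonal to $e$, and their
reflections act trivially on $\D$. The part belonging to $b^\pm$ is now a
pull-back from $M^*/M$, with $H=\{0,f\}$ or $H=\{0,e/2\}$. For a cusp form of
$M^*/M$, Lemma \ref{cusp}(a) with $\delta=0$ and $\delta=\ep_0$ gives
$\sum_i g_{\ep_i}\pm\sum_i g_{\ep_i+c}=0$. So there is no obstruction.

\subsection*{Case 6. $[3,3,6]$, $[3,3,3,4,3]$, $[3,4,3,4]$, 40 matrices}
Let $J$ be the initial chain of $m-1$ nodes, as in the table.
\[
\begin{array}{llllll}
\text{diagram}&d&M&N&m&\text{matrices}\\ \hline
{[3,3,6]}&(3,3,3,1)&U(3)\oplus A_2&3&4&10\\
{[3,3,3,4,3]}&(2,2,2,2,1,1)&U(2)\oplus D_4&2&5&15\\
{[3,4,3,4]}&(2,2,1,1,2)&\la-4\ra\oplus D_4&2&3&15
\end{array}
\]
The nodes of $J$ generate a subgroup $A_{m-1}/NA_{m-1}$ of $M^*/M$. The group $W'$
acts trivially on it, and the roots of $A_{m-1}$ remain distinct in it up to sign.
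So their $W'$-orbits, taken with both signs, are layers. In the third row the
residue of the last node is $W$-invariant and lies outside this subgroup, so its
type is a layer as well.

The subsets $I\subset J$ correspond to partitions of $m$, and each part larger
than $1$ gets a multiplier $1$ or $N$.
\begin{itemize}
\item In the first row, $4$, $31$, $22$, $211$, $1^4$ give $2,1,3,2,1$ matrices.
Omitting the last node gives one more.
\item In the second row, $5$, $41$, $32$, $311$, $221$, $2111$, $1^5$ give
$2,1,4,2,3,2,1$ matrices.
\item In the third row the last node has multiplier $1$ or $2$, or is omitted.
Then $3$, $21$, $1^3$ give $6,6,3$ matrices.
\end{itemize}
We take the standard polar parts. In the first two rows there are no cusp forms,
by Lemma \ref{cusp}(a). In the third, Lemma \ref{triple} applies to
$\D'=\D(\la-4\ra)$ with $\delta_1=\delta_2=\frac12$. It gives $g_\gamma=0$
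whenever $2\gamma=0$. The same argument works for $N=1$.

\subsection*{Case 7. $[4,3,6]$, 9 matrices}
Here $d=(2,1,1,3)$ and $M\cong U(2)\oplus A_2$. Up to sign, $M^*/M$ has one element
with $Q\equiv\frac12$ and one with $Q\equiv\frac13$. So the three types are
$C_2,C_1,C_3$. The first node has multiplier $1$ or $2$, or is omitted. The last
has multiplier $1$ or $3$, or is omitted. Let $N$ be the product of the
multipliers. We take $\cS_1+\cS_2+\cS_3$, without the omitted terms. It is
unobstructed by Lemma \ref{cusp}(b).

\subsection*{Case 8. Five cycles}
These diagrams consist of a simply laced chain of $i$ nodes with $d=1$ and one of
$j$ nodes with $d=p$, joined at both ends. With $N=1$ the standard polar part is
$\cS_1+\cP'$. Here $\cP'$ is supported on the roots of $A_j$ in
$R/M\cong A_j/pA_j$.

For $(i,j,p)=(2,2,2)$ we have $|\D|=28$ and $\D_{(2)}=R/M\cong\D(D_4)$. Milgram's
formula gives $\D_{(7)}\cong\D(A_6)$, whose non-zero values are
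$\frac37,\frac57,\frac67$. By (P2), the orders of $g_0$ at the four cusps of
$\Gamma_0(14)$ are at least $1,1,3,3$. A non-zero form of weight $3$ on this group
has only $6$ zeros. So $g_0=0$, and $\cS_1+\cP'=\cS_1+\cS_2$ is unobstructed.

For $(3,2,2)$ we have $M\cong\la-8\ra\oplus D_4$, and $R/M=\D(D_4)$. Lemma
\ref{triple} with $(\delta_j)=(\frac12,\frac7{16},\frac7{16})$ gives
$g_{(0,\delta)}=g_{(4,\delta)}$. So the pairing is half the pairing of
$\cS_1+\cS_2$ with the cusp form for $\la-2\ra\oplus D_4$ given by (P1). It
vanishes by Lemma \ref{cusp}(b).

In the other three cases the support of $\cP'$ is invariant under translation by
the radical $H$ of $A_j/pA_j$, which is isotropic.
\[
\begin{array}{lll}
(i,j,p)&M&H^\perp/H\\ \hline
(2,2,3)&U(6)\oplus A_2&\D(U(2)\oplus A_2)\\
(3,3,2)&U(4)\oplus D_4&\D(U(2)\oplus D_4)\\
(2,3,2)&\la-16\ra\oplus D_4&\D(\la-4\ra\oplus D_4)
\end{array}
\]
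So $\cP'$ is unobstructed, by (P1) and the arguments of Cases 6 and 7. In the first
two rows $\cS_1$ is unobstructed by Lemma \ref{cusp}(b).

In the third row $M\oplus\la16\ra$ has index $4$ in $U(4)\oplus D_4$. Take the form
with polar part $\cS_1$ for $U(4)\oplus D_4$ and contract it with the theta series
of $\la16\ra$. The projection of $U(4)$ to $\la16\ra\otimes\Q$ is generated by a
vector with $Q=\frac12$. So we get a form for $M$ with polar part
$\cS_1+q^{-1/2}([4]+[12])$, where $4,12\in\Z/16$. The second summand is a pull-back
of a term of order $2$ in $H^\perp/H$, and is unobstructed by Case 6. Hence so is
$\cS_1$.

\subsection*{Case 9. $K^{++}$ for $K=A_4,\dots,A_7,E_6,E_7,E_8$, 7 matrices}
This case is in \cite{GN3}; we recall the argument. Here $M=U\oplus K$, $N=1$ and
$\cP=\cS_1$. Let $\Lambda$ be a Niemeier lattice whose root system has a component
$K$. Every class of $K^*/K$ contains a vector with $Q\le1$. So $K$ is primitive in
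$\Lambda$. For the same reason, a vector of $(K^\perp)^*$ with $0<Q<1$ would extend
to a root of $\Lambda$ lying neither in $K$ nor in $K^\perp$, which is impossible.
Hence $F=\theta_{K^\perp}/\eta^{24}$ has polar part $\cS_1$. Here $\theta_L$ is the
vector-valued theta series of $L$.

\subsection*{Case 10. $D_r^{++}$, $B_r^{++}$ and its dual, $3\le r\le8$,
18 matrices}
Let $M=U\oplus D_r$. In the usual orthonormal basis for $D_r$, put $v=\ep_1$ and
$s=\frac12\sum\ep_i$. Let $C_v$ be the set of vectors of $v+M$ with $Q=\frac12$. By
\eqref{moody}, the three root systems are $C_1$, $C_1\cup C_v$ and $C_1\cup2C_v$.

The forms $\theta_{D_{24-r}}/\eta^{24}$ and $\theta_{E_8\oplus D_{16-r}}/\eta^{24}$
have polar parts $q^{-1}[0]+mq^{-1/2}[v]$, with $m=48-2r$ and $m=32-2r$. So
$q^{-1}[0]$ and $q^{-1/2}[v]$ are both unobstructed for $N=1$. This settles the
first two root systems.

For the third we use the lattice
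\[
T=\Z e+M+\Z\bigl(2f+iv-\tfrac i4e\bigr),\qquad i\in\Z .
\]
It is even and $\iota$-invariant, depends only on $i\bmod4$, and satisfies the
inclusion in (iii) with $N=4$. Put $j=24-r-i$ and $v'=v+e/2$. Then
\[
\D=\bigl\la v',\,f+\tfrac i8e\bigr\ra\oplus\bigl\la v,\,f-\tfrac i8e+s\bigr\ra
\]
is anti-isometric to $\D(D_i)\oplus\D(D_j)$, with vector classes $v'$ and $v$. For
$i,j\ge6$ the form $\Theta_i=\theta_{D_i\oplus D_j}/\eta^{24}$ has the polar terms
$q^{-1}[0]+q^{-1/2}(2i[v']+2j[v])$. Its only other polar terms are $32q^{-1/4}$ on
the spinor classes of a summand $D_6$, and $64q^{-1/8}$ on those of a summand $D_7$.

By (P1) for $H=\{0,e/2\}$, there is a form $F_v$ with polar part
$q^{-1/2}([v]+[v'])$. We put $F=\Theta-(23-r)F_v$, where
\[
\Theta=\begin{cases}
\Theta_{12-r/2}&r=4,6,8,\\
(3\Theta_8+5\Theta_{12})/8&r=3,\\
(7\Theta_9+\Theta_{13})/8&r=5,\\
(3\Theta_6+5\Theta_{10})/8&r=7.
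\end{cases}
\]
The polar part of $F$ is $q^{-1}[0]+q^{-1/2}([v]+[v'])$, together with spinor terms
$4q^{-1/4}$ if $r=5$, and spinor terms $12q^{-1/4}$ and $40q^{-1/8}$ if $r=7$.

Vectors in the spinor classes have odd product with $e$, so (ii) holds. The
involution $\iota$ and the reflections in $v,v'$ preserve each pair of spinor
classes. The reflections with $d=1,4$ act trivially on $\D$, and those with $d=8$
act as $-1$. So the polar part is admissible.

\medskip
Collecting the ten cases, we obtain

\begin{theorem}\label{main}
Let $A$ be a symmetrizable hyperbolic generalized Cartan matrix of rank $n\ge3$.
Then $\mathfrak g(A)$ has a reflective automorphic correction. It is the Borcherds
product of the form $F$ of weight $1-n/2$ with the polar part listed above. The
multiplicities of all roots in \eqref{prod} are given by \eqref{mult}.

All zeros of the correction are simple, except for five matrices: the last two in
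\eqref{three}, the one in Case {\rm4(c)}, and the duals of $B_5^{++}$ and
$B_7^{++}$.
\end{theorem}

\begin{proof}
The matrices above are symmetrizable and hyperbolic. Any two of them differ in the
Coxeter diagram or in the ratios of root lengths. Their number is
\[
13+9+11+11+19+40+9+5+7+18=142,
\]
namely $44,40,20,20,4,5,5,4$ in the ranks $3,\dots,10$. By \cite{C} there are no
others. For each of them we found an admissible unobstructed polar part, so Theorem
\ref{crit} applies.

Outside the five exceptions, the polar part is standard, or is a sum of distinct
$\cS_d$, or has coefficients $1$ and involves only two values $d$ and $2d$ (Cases 5
and 10). The first two kinds give simple zeros by Sect.~1. So does the third, since
$2$ is not a square.
\end{proof}

\section{An algebra whose reflective corrections all have multiple zeros}

\begin{theorem}\label{sharp}
Let $A$ be the dual of $B_7^{++}$, with real roots $C_1\cup2C_v$ in
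$M=U\oplus D_7$. Then no reflective automorphic correction of $\mathfrak g(A)$ has
only simple zeros.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ is such a correction. Call $\lambda$ a \emph{zero} if $\Phi$
vanishes on $\cH_\lambda$. Let $\Gamma$ be an arithmetic group for $\Phi$ which
contains the reflections in all zeros. By \eqref{sum}, the vectors $\alpha+ke$, with
$\alpha\in\Delta$ and $k\in\Z$, are zeros. If $\alpha$ is simple and $y$ lies in the
interior of its wall, then $(X^{-\rho}\Phi)(z+ity)\to1-X^\alpha$ as $t\to\infty$. So
$\alpha+e/2$ is not a zero.

\smallskip
\emph{Step 1: a lattice.} Write $U=\Z u+\Z u'$ with $u,u'$ isotropic and
$(u,u')=-1$. For $x\perp U$ consider the Eichler transvection
\[
t(u,x)y=y-(x,y)u+(u,y)x-Q(x)(u,y)u .
\]
The $x$ with $t(u,x)\in\Gamma$ form a lattice $Y$ of signature $(8,1)$. It contains
$D_7$ and $e$, because $\Gamma\supset W\ltimes R^\vee$.

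The lattice $Y$ is even. Indeed, the zeros $u-u'$ and $t(u,x)(u-u')$ have product
$2-Q(x)$. The product of their reflections has trace $7+(2-Q(x))^2$, which must be
an integer.

Since $Y\supset D_7\supset A_6$, the group $Y^*/Y$ has at most three generators. So
$Y$ splits off a hyperbolic plane \cite[Corollary 1.13.5]{N}. Put $T=U\oplus Y$. The
group $\Gamma$ contains $t(u,Y)$ and its conjugate $t(u',Y)$. By Eichler's criterion
\cite[Proposition 3.3]{GHS}, the group they generate is transitive on primitive
vectors of $T^*$ with given norm and residue. So whether such a vector is a zero
depends only on its norm and residue.

Also, every zero can be moved by this group into $Y\otimes\Q$, where its reflection
fixes $u$ and therefore preserves $Y$. Thus the reflections in all zeros preserve
$T$. Applying this to $v$ and $v+e/2$, whose doubles are primitive in $T$, we find
that both lie in $T^*$. So $e/2\in T^*$. But $e/2\notin T$, since otherwise
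$\alpha+e/2$ would be a zero for a simple root $\alpha\in C_1$.

\smallskip
\emph{Step 2: an isotropic plane.} The odd lattice $L=Y+\Z\ep_1$ has even sublattice
$Y$ and contains $\Z^7=\sum\Z\ep_i$. So $L=\Z^7\oplus B$, with $e\in B$ and
$e/2\in B^*\setminus B$. Hence $B$ has a basis $e_1,w$ such that $e$ is an odd
multiple of $e_1$ and $(e_1,w)=-2h$, with $h\in\mathbb N$. Put $m=(w,w)$. We look
for $y\in B$ with
\[
(y,y)=-lh^2,\qquad l\in\{1,2,3\}.
\]
If $4\nmid m$, take $y=hw+\beta e_1$, of square $h^2(m-4\beta)$, with a suitable
integer $\beta$. If $4\mid m$ and $h$ is even, take $y=\frac h2w+\beta e_1$, of
square $h^2(m/4-2\beta)$. If $4\mid m$ and $h$ is odd, replace all $\ep_i$ by
$\ep_i+e/2$. These are again orthonormal zeros in $T^*$ whose sums and differences
are zeros in $Y$. The projection of $w\in Y$ to the new $B$ has odd square, so we are
in the first case.

The vector $u''=h(\ep_1+\dots+\ep_l)+y$ is isotropic. Put
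\[
\Pi=\Q u+\Q u'',\qquad K=(T\cap\Pi^\perp)/(T\cap\Pi).
\]
Then $K$ is even and positive definite of rank $7$. The primitive vector of $L$ on
$\Q u''$ has products $\nu\Z$ with $L$, where $\nu\mid h$. So
$(L\cap u''^\perp)/(L\cap\Q u'')$ has determinant $4h^2/\nu^2>1$. In particular, its
sublattice $K+\Z\ep_7$ does not contain seven orthonormal vectors.

The zeros orthogonal to $\Pi$ project to the root lines of a finite reflection group
of $K$. Let $\mathcal R_1$ be the irreducible component containing the lines of
$\ep_i$ and $\ep_i\pm\ep_j$ for $i,j>l$, and let $k\ge7-l\ge4$ be its rank. It has
type $B_k$ or $F_4$. In type $B_k$ all its long roots are conjugate to
$\ep_6-\ep_7$ and lie in $K$. Hence $k\le6$. Let $\mathcal R_2$ be the set of the
remaining lines.

\smallskip
\emph{Step 3: an identity.} The divisor of $\Phi$ is a combination of Heegner divisors
of $T$. So a power of $\Phi$ is automorphic for the discriminant kernel of $T$. Since
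$T$ splits two hyperbolic planes, this power is a Borcherds product
\cite[Theorem 5.12]{Br}. Thus the divisor of $\Phi$ is
$\sum_{\pm\lambda}c(\lambda)\cH_\lambda$ for some $F$.

For a line $\mathfrak l\subset K\otimes\Q$ put
$\delta(\mathfrak l)=\sum c(\lambda)Q(\lambda)$. The sum is over the
$\lambda\in T^*\cap\Pi^\perp$ whose image spans $\mathfrak l$, modulo sign and
$T\cap\Pi$. Normalize all vectors over $\mathfrak l$ by $Q=1$. Up to sign they form
an affine plane parallel to $\Pi$. In this plane a coset $\lambda+T\cap\Pi$ has
density $Q(\lambda)$ relative to $T\cap\Pi$. Since the zeros are simple,
$\delta(\mathfrak l)$ is the density of the set of zeros over $\mathfrak l$.

Write $x=x_1+x_2$, with $x_1$ in the span of $\mathcal R_1$ and $x_2$ orthogonal to
it. The polynomial $Q(x_1)/k-Q(x_2)/(7-k)$ is harmonic. The theta series of $K$ with
this polynomial is a cusp form of weight $11/2=\kappa$ for $\D(K)=H^\perp/H$, where
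$H=(T^*\cap\Pi)/(T\cap\Pi)$. Pulling it back to $\D$ and using (F1), we get
\begin{equation}\label{balance}
\frac1k\sum_{\mathcal R_1}\delta(\mathfrak l)
=\frac1{7-k}\sum_{\mathcal R_2}\delta(\mathfrak l).
\end{equation}
By Step 1, the cosets of $\ep_6-\ep_7$ and $\ep_7$ modulo $T\cap\Pi$ consist of zeros.
Their densities are $1$ and $\frac12$, and $\delta$ is invariant under the reflection
group. So the left side of \eqref{balance} is at least $k-\frac12$.

\smallskip
\emph{Step 4: the right side.} Let $\lambda$ be a zero over $\mathfrak l$, primitive
in $T^*$. Since $s_\lambda$ preserves $T$, we have $Q(\lambda)=1/d$ with
$d\in\mathbb N$ and $d\lambda\in T$. Let $r$ and $r^*$ generate $K\cap\mathfrak l$
and $K^*\cap\mathfrak l$, in the direction of $\lambda$. The images of $\lambda$ and
$d\lambda$ are $jr^*$ and $j'r$, and $jj'(r,r^*)=2$. So $j\le2$. Moreover, $j=2$ is
possible only if $\mathfrak l$ \emph{splits}, that is, if $\Z r$ is an orthogonal
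summand of $K$.

The number $j$ determines $d$. Two zeros with the same image differ by a $d$-torsion
element of $H$, and $H$ is cyclic because $u$ lies in the unimodular summand $U$. So
each $j$ gives at most $d$ cosets, each of density $1/d$. Thus
$\delta(\mathfrak l)\le2$, and $\delta(\mathfrak l)\le1$ unless $\mathfrak l$ splits.

Splitting lines are mutually orthogonal. A crystallographic reflection group of rank
at most $1,2,3$ has at most $1,6,9$ root lines. So the right side of \eqref{balance}
is at most $2$ for $k=6$, and at most $4$ for $k=5$. If $k=4$, then $l=3$, and $K$
contains the root lattice $A_2$ spanned by $\ep_1-\ep_2$ and $\ep_2-\ep_3$. It is
orthogonal to $\mathcal R_1$ and to every splitting line. So at most one line of
$\mathcal R_2$ splits, and the right side is at most $10/3$. In all three cases it is
less than $k-\frac12$, a contradiction.
\end{proof}

\section{The perspective}

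Theorems \ref{main} and \ref{sharp} decide, for 138 of the 142 algebras, whether there
is a reflective correction with simple zeros. We have not decided this for the dual of
$B_5^{++}$ and for the three exceptional matrices of rank $3$.

We have considered only chambers which are simplices. There are many more root systems
of elliptic type with a lattice Weyl vector; in rank $3$ their number is 994 \cite{A}.
Formula \eqref{moody} is not available for them in general, and we make no claim about
their reflective corrections.

\end{document}
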